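# Recognizing Simple Curves and Minimizing Crossings on Surfaces in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poincaré asked how to decide whether a closed curve on a surface can be deformed into a simple one. For a closed walk of length $\ell$ on a surface of size $n$, the best known algorithms take $O(n+\ell\lg\ell)$ time if the surface is orientable, and $O(n+\ell^2)$ time otherwise. We solve the problem in optimal $O(n+\ell)$ time on every compact surface of negative Euler characteristic, with no dependence on the genus. In the same time, we deform any system of closed curves into a position with the fewest crossings. The number of these crossings can be computed in linear time on every fixed surface, and for unbounded genus this task is equivalent to counting inversions. Our main tool is the circular suffix sorting behind the linear-time construction of the bijective Burrows–Wheeler transform.

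## 1 Introduction

The *intersection number* $i_S(C)$ of a system $C$ of closed curves on a surface $S$ is the smallest number of crossings of a system homotopic to $C$. A system attaining it is in *minimal position*. The case $i_S(C)=0$ goes back to Poincaré [20], who asked which curves are homotopic to simple ones. Whether a curve is contractible, and whether two curves are homotopic, can be decided in linear time [12, 17]. For Poincaré's problem such a bound has remained open, even on a fixed surface.

**Related Work.** Let $S$ be given by an embedded graph of size $n$, and $C$ by closed walks of total length $\ell$. We put $g:=2-\chi(S)$, which is the Euler genus plus the number of boundary components.

Reinhart [21] turned Poincaré's hyperbolic criterion into an algorithm. For surfaces with boundary, Birman and Series [3] tested simplicity by sorting the conjugates of a word and of its inverse, and Cohen and Lustig [7] counted crossings by examining pairs of conjugates. Lustig [18] treated closed surfaces.

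Despré and Lazarus [9] computed the intersection number of one or two curves in $O(n+\ell^2)$ time. On orientable surfaces, they tested simplicity in $O(n+\ell\lg\ell)$ time and put one curve in minimal position in $O(n+\ell^4)$ time. Dubois [10] handled arbitrary systems on orientable surfaces. He computes $i_S(C)$ on a closed surface in $O(n+g^2+g\ell\lg(g\ell))$ time, and a minimal position in $O(\ell\lg\ell)$ time if the surface is fixed. He first finds walks that only need to be perturbed, and then perturbs them with the $O(n+\ell\lg\ell)$-time algorithm of Fulek and Tóth [14]. For non-orientable surfaces, we know of no subquadratic bound. Algorithms for compressed simple curves, such as [16], address a different input model.

**Our Result.** We prove the following.

**Theorem 1.** *Let $S$ be a compact connected surface with $\chi(S)<0$, orientable or not, with or without boundary. We can deterministically*

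1. *put $C$ in minimal position in $O(n+\ell)$ time,*
2. *decide in $O(n+\ell)$ time whether $C$ is homotopic to a system of disjoint simple curves, and*
3. *compute $i_S(C)$ in $O(n+\ell\sqrt{\lg g})$ time.*

*Counting the inversions of a permutation of length $k$ reduces in linear time to the third task with $n,\ell=O(k)$.*

As in [9], the output is drawn along a quadrangulation derived from the input. If $S$ has boundary, the quadrangulation is that of a larger closed surface, and the output includes curves delimiting $S$.

We follow the two-step plan of Dubois, but solve both steps by sorting infinite periodic strings with the algorithm of Bannai et al. [2]. There are two new ingredients. For the perturbation, we weight the gaps of the circular suffix array so that shifting strictly increases distances (Section 4). For the choice of the walks, we trace the exact hyperbolic geodesics, with one comparison of suffix ranks per step (Section 5).

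## 2 Preliminaries

We work on a word RAM with words of $\Omega(\lg(n+\ell))$ bits. For standard facts on covers and hyperbolic surfaces, see [13].

**Strings.** A string is *primitive* if it is not a proper power. An *inf-suffix* of a cyclic string is the infinite string read from one of its positions. We write $\prec$ for the lexicographic order. An *inversion* of a string $T$ is a pair $i<j$ with $T[i]>T[j]$.

**Curves.** Homotopy means free homotopy. A *crossing* is an unordered pair of distinct parameter values with the same image. We only consider systems with finitely many crossings, all transversal. A small perturbation separates crossings at the same point without changing their number. A *lift* of a non-contractible closed curve is a bi-infinite curve above it in the universal cover.

**Ribbon Graphs.** A *ribbon graph* $R$ is a surface made of a disc for each vertex of a graph and a possibly twisted band for each edge. A band has two *ends*, glued to discs, and two *borders*. The input surface is a ribbon graph of size $n$, some of whose boundary components are filled with discs.

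A *dart* is a band with a direction and a marked border. Suppose that a walk enters a disc of degree $d$ along a dart. Follow the boundary of the disc from the marked border, away from the entering band, and number the band ends $1,2,\dots,d-1,0$. The *turn* of the walk is the number of the end through which it leaves. The border of that band met first becomes the marked one. We read turns modulo $d$, and note two rules:

- Walking backward with the same borders marked gives the same turn.
- Switching the marked border changes the turn $t$ to $d-t$.

A turn $0$ is a *spur*. A closed walk is *two-sided* if the mark is on its initial border after one round, and *one-sided* otherwise.

**Drawings.** A *strand* is an occurrence of an edge in a walk. A *drawing* of closed walks orders the strands across each band. Strands run in parallel inside the bands and are joined by chords inside the discs. Two chords cross once if their endpoints alternate, and are disjoint otherwise.

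## 3 Reviewing Circular Suffix Sorting

Bannai et al. [2] adapt the induced sorting of Nong et al. [19] so that it wraps around each string. They sort all inf-suffixes of a decreasing sequence of distinct Lyndon words over an integer alphabet in linear time. (A Lyndon word is a primitive string that is smallest among its rotations.) Listing the character preceding each inf-suffix in this order gives the *extended Burrows–Wheeler transform* (eBWT). We use their result in the following form.

**Lemma 2** ([2]). *Given cyclic strings of total length $N$ over an integer alphabet of size $(n+N)^{O(1)}$, we can rank all inf-suffixes in $O(n+N)$ time, giving equal ranks to equal inf-suffixes.*

To obtain this form, we shrink the alphabet by radix sort and replace each string by the least rotation of its primitive root [4]. We then sort these strings and remove duplicates [1]. Each step takes linear time.

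## 4 Our Adaptation to Ribbon Graphs

In this section, $C$ consists of closed walks in a ribbon graph $R$, and we minimize crossings within $R$.

### 4.1 Reduced System and Exponents

We first cancel all spurs. A walk that vanishes is contractible and is drawn as a tiny circle. We write each other walk as a power of a primitive walk, and identify primitive walks that agree up to rotation and reversal. This takes linear time with the tools of Section 3. It yields the *reduced system* $\Gamma=(\gamma_1,\dots,\gamma_k)$. Let $m_j$ be the sum of the exponents of the curves of $C$ that are powers of $\gamma_j$.

We define two numbers. In $X$, each crossing of $\gamma_j$ and $\gamma_{j'}$ (possibly $j=j'$) is counted $m_jm_{j'}$ times. The number $E$ is the sum of

- $p-1$ for each $p$-th power of a two-sided $\gamma_j$,
- $\lfloor(p-1)/2\rfloor$ for each $p$-th power of a one-sided $\gamma_j$, and
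- $\min(p,p')$ for each pair of curves that are powers of the same one-sided $\gamma_j$ with odd exponents $p$ and $p'$.

We call the lifts of $\Gamma$ *lines*. The system $\Gamma$ is *taut* if its lines are simple, and any two of them cross at most once and diverge from each other in both directions. Formulas for intersection numbers of powers are known [8, 9]. We prove the form that we need, for use also in Section 5.

**Lemma 3.** *Let $\Gamma$ be a taut system on a ribbon graph or a closed hyperbolic surface, and let $C$ consist of powers of its curves. Then $i(C)=X+E$, and this value is attained arbitrarily close to $\Gamma$. A drawing of $\Gamma$ can be turned into such a drawing of $C$ in linear time.*

*Proof.* **Construction.** Cut a thin band around $\gamma_j$ open at one place. Crossing the cut multiplies the height in the band by $\varepsilon$, where $\varepsilon=1$ if $\gamma_j$ is two-sided and $\varepsilon=-1$ otherwise. List the powers of $\gamma_j$, starting with the odd exponents in increasing order.

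Consider a curve with exponent $p$, and let $z$ be one plus the sum of the earlier exponents. In round $r\in[0..p-1]$, the curve runs at height $\varepsilon^r(z+r)$. Just after the cut, it moves straight to the height of its next round. Each of these moves keeps its sign and raises the absolute height by one, except for the closing move from $\varepsilon^p(z+p-1)$ to $z$. Hence only closing moves cause crossings.

A closing move crosses $p-1$ moves of its own curve if $\varepsilon=1$, and $\lfloor(p-1)/2\rfloor$ otherwise. If $\varepsilon^p=-1$, it also crosses all moves of all earlier curves. This gives $E$ crossings, and the crossings of the thin bands give $X$ more. In a drawing, we replace each strand by $m_j$ strands sorted by height, and put the moves inside one disc.

**Lower bound.** Take any system homotopic to $C$. Each of its lifts *follows* exactly one line, meaning that it stays at bounded distance from it. A line of $\gamma_j$ is followed by $m_j$ lifts.

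Suppose that two lines cross. Since they cross once and diverge, a bounded homotopy keeps their number of crossings odd. So every lift following the first crosses every lift following the second. A deck transformation preserving the pair of lines fixes their crossing, and is therefore trivial. Thus at least $X$ crossings come from lifts following different lines.

Crossings between lifts following the same line are counted in the quotient of the universal cover by the stabilizer of that line. Its interior is an annulus or a Möbius band, in which each $p$-th power appears as one closed curve winding $p$ times.

Smooth all self-crossings of such a curve, respecting its direction. Each smoothing changes the number of components by one and preserves the total winding. A simple curve winds at most once in an annulus, and at most twice in a Möbius band. So there were at least $p-1$, respectively $\lceil p/2\rceil-1$, self-crossings.

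Finally, let $c$ and $c'$ have odd windings $p$ and $p'$ in a Möbius band. One of them, say $c$, can be reached from infinity without meeting the other. Smooth $c'$. Two curves of odd winding always cross, so we get exactly one component of winding $\pm1$, and $c$ crosses it. We also get at least $(p'-1)/2$ components of winding $\pm2$. Each separates the odd component from infinity, so $c$ crosses it at least twice. Hence $c$ crosses $c'$ at least $p'\ge\min(p,p')$ times. ∎

It remains to find a taut drawing of $\Gamma$.

### 4.2 Translating Strands to Inf-Suffixes

A *view* is a strand of $\Gamma$ together with one of the four darts of its band. There are $N\le4\ell$ views. For a view $x$, let

- $x^+$ be the next view in its direction,
- $t(x)$ be the turn from $x$ to $x^+$, and
- $\bar x$ be the view of the same strand with the opposite direction and the same marked border.

The map $x\mapsto x^+$ is a permutation. Labeling each view $x$ by the pair of its dart and $t(x)$ turns the cycles into cyclic strings. We identify views with their inf-suffixes.

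These inf-suffixes are distinct. Indeed, an inf-suffix determines a dart and a primitive directed closed walk with a starting position. Distinct walks of $\Gamma$ differ even up to rotation and reversal. Also, a spur-free walk is not a rotation of its own reverse: the corresponding reflection of the cycle would produce a spur or a directed edge equal to its reverse.

We sort the views with Lemma 2. The views with the same dart form a *bucket*. A *gap* is a pair $(x,y)$ of consecutive views in a bucket. It *survives* if $t(x)=t(y)$ and $(x^+,y^+)$ is again a gap, which we call its successor.

Each gap has at most one successor and at most one predecessor. No gap survives forever, as the inf-suffixes are distinct. So the gaps form disjoint chains. We give the $r$-th gap of each chain the weight $N+r$, which lies in $(N..2N]$. Let $\operatorname{pos}(x)$ be the total weight of the gaps before $x$ in its bucket, and let

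$$\operatorname{key}(x):=\operatorname{pos}(x)+\operatorname{pos}(\bar x).$$

Our drawing is as follows. *In each band, choose a dart and place the strands by increasing key, starting at the marked border. Break ties arbitrarily.*

The choice of the dart does not matter. Reversing the direction preserves the keys. Switching the marked border reverses the order of each bucket and commutes with $x\mapsto x^+$. It therefore preserves the weights, and replaces each key in a band by a common constant minus that key. So, for all four darts, a strictly smaller key means that the strand is closer to the marked border.

### 4.3 Example

Take the one-holed torus with a loop $\mathtt a$ heading east and a loop $\mathtt b$ heading north. With the left border marked, the walk $\mathtt{aaabab}$ has the turns $221313$, and $N=24$. For the band $\mathtt a$ we obtain:

| strand | turns from $x$ | $\operatorname{pos}(x)$ | turns from $\bar x$ | $\operatorname{pos}(\bar x)$ | key |
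|---|---|---|---|---|---|
| 3 | 131322… | 0 | 223131… | 0 | 0 |
| 5 | 132213… | 25 | 312231… | 50 | 75 |
| 2 | 213132… | 50 | 231312… | 25 | 75 |
| 1 | 221313… | 75 | 313122… | 75 | 150 |

The gap $(3,5)$ survives as the gap $(4,6)$ of the band $\mathtt b$, which has weight $26$. The two directions disagree only on strands 5 and 2. Either way of breaking their tie produces exactly one crossing.

### 4.4 Correctness and Time Complexity

**Lemma 4.** *If $x\prec y$ lie in one bucket and $t(x)=t(y)$, then*

$$\operatorname{pos}(y^+)-\operatorname{pos}(x^+)>\operatorname{pos}(y)-\operatorname{pos}(x).$$

*Proof.* All views between $x$ and $y$ have the same turn, so the shift maps them into one bucket and keeps their order. It thus suffices to consider a gap. If it survives, its weight grows by one. Otherwise its image spans at least two gaps, of total weight greater than $2N$. ∎

**Lemma 5.** *Our drawing of $\Gamma$ is taut.*

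*Proof.* The universal cover of $R$ is a thickened tree. A line runs along a path without spurs, so it is simple. Since the inf-suffixes are distinct, two lines share at most a finite path, and so they diverge. If they share no band, they share at most one disc and cross at most once.

Otherwise, let $e_1,\dots,e_r$ be the shared bands. Mark a border of $e_1$ and carry the mark along. Let $x_i$ and $y_i$ be the views of the two lines in $e_i$, named so that $t(x_r)<t(y_r)$. Put

$$f_i:=\operatorname{pos}(y_i)-\operatorname{pos}(x_i),\qquad b_i:=\operatorname{pos}(\bar y_i)-\operatorname{pos}(\bar x_i).$$

Lemma 4 gives $0<f_1<\dots<f_r$. Applied in the opposite direction, it gives $|b_1|>\dots>|b_r|>0$, where all $b_i$ have the sign of $t(\bar y_1)-t(\bar x_1)$.

For $i\in[1..r]$, let $\sigma_i$ be $+$ if $x_i$ is closer to the marked border than $y_i$, and $-$ otherwise. Let $\sigma_0$ be the sign of $b_1$, and let $\sigma_{r+1}$ be $+$. The lines share $r+1$ discs, which we number from $0$. Their chords in disc $i$ have alternating endpoints exactly when $\sigma_i\ne\sigma_{i+1}$.

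We have $\operatorname{key}(y_i)-\operatorname{key}(x_i)=f_i+b_i$. If $b_1>0$, all these differences are positive, and the lines do not cross. If $b_1<0$, the differences strictly increase, so at most one of them is zero. However that tie is broken, $\sigma_0,\dots,\sigma_{r+1}$ has the form $-\cdots-+\cdots+$, and the lines cross once. ∎

The chains, weights and positions are found by linear scans. The keys are $O(N^2)$, so one radix sort orders all bands. With Lemma 3, we obtain the following.

**Proposition 6.** *Closed walks in a ribbon graph $R$ can be drawn with $i_R(C)$ crossings in $O(n+\ell)$ time. Walks without spurs are only perturbed.*

In particular, this removes the logarithmic factor from the construction of minimal perturbations of spur-free walks [14], as stated in [10].

### 4.5 Counting Crossings with the eBWT

For each dart $a$, let $B_a$ be the string listing $t(\bar x)$ for the views $x$ of the bucket of $a$ in sorted order. We repeat an entry $m_j$ times if $x$ belongs to $\gamma_j$. Since $t(\bar x)$ is the turn preceding $x$, the strings $B_a$ are the buckets of the eBWT, restricted to the turns.

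Let $Y$ be the number of pairs of passages of the spur-free walks of $C$ through a common disc that use four distinct band ends in alternating order.

**Lemma 7.** *We have $i_R(C)=E+Y+\frac14\sum_a\operatorname{inv}(B_a)$, where $\operatorname{inv}$ counts inversions.*

*Proof.* By Lemma 5, the crossings of $\Gamma$ correspond to the orbits of crossing pairs of lines under the deck group. The pairs sharing no band contribute $Y$ to $X$.

For a pair sharing a band, choose a direction of the shared path and a marked border. Let $x\prec y$ be the two views in the first shared band, so $t(\bar x)\ne t(\bar y)$. By the proof of Lemma 5, the lines cross exactly when $t(\bar x)>t(\bar y)$. Conversely, two views of a bucket forming such an inversion determine the pair of lines, the direction and the border, up to deck transformations.

The deck group acts freely on crossing pairs. So each crossing of this kind corresponds to four inverted pairs of views. The repetitions supply the factor $m_jm_{j'}$. ∎

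**Proposition 8.** *Suppose that the inversions of a permutation of length $k$ can be counted in $O(kF(k))$ time, with $F\ge1$ nondecreasing. If all discs have degree at most $d$, then $i_R(C)$ can be computed in $O(n+\ell F(d))$ time.*

*Proof.* We get $E$ in linear time from the sorted exponents.

For $Y$, number the band ends around each disc and write each passage as $(u,v)$ with $u<v$. We need the pairs with $u<u'<v<v'$. These are the pairs with $u<u'$ and $v<v'$, minus those with $v\le u'$. The latter are counted by prefix sums. The former are the inversions among the second components, after sorting by decreasing $u$ and breaking ties by increasing $v$.

It remains to count inversions in strings of total length $O(\ell)$ over an alphabet of size $d$. Cut each string into blocks of length $d$, the last one possibly shorter. One global stable radix sort turns all blocks into permutations with the same inversions. We count these in $O(\ell F(d))$ time. For a string with several blocks, we count inversions between blocks by keeping a histogram of the earlier blocks. This costs $O(d)$ time per block, which is linear in the length of that string. ∎

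Chan and Pătraşcu [6] count inversions in $O(k\sqrt{\lg k})$ time, so we may take $F(k)=1+\sqrt{\lg k}$.

## 5 Our Adaptation to Closed Surfaces

On a closed surface, curves can also slide across faces. We must decide on which side of each face they pass, and we do so by following the hyperbolic geodesics. The geometry is used only in the proofs.

### 5.1 Tiles, Walls and Galleries

Let $S$ be closed with $\chi(S)<0$. A *system of quads* $Q$ is a quadrangulation of $S$ with two vertices, both of degree $d=4-2\chi(S)\ge6$, in which every edge joins the two vertices. A *bracket* is a sequence of turns $1,2,\dots,2,1$ or $-1,-2,\dots,-2,-1$, where the middle part may be empty.

**Lemma 9** ([12, 17], see also [9]).

1. *In $O(n+\ell)$ time, we can compute a system of quads and closed walks in it that are homotopic to $C$ and have total length at most $2\ell$.*
2. *A two-sided closed walk $u$ in $Q$ can be turned in $O(|u|)$ time into a homotopic one that is not longer, and that is either empty or has no spur and no bracket in its periodic turn sequence.*

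The procedure for the second part only rewrites the run-length encoded turn sequence. For non-orientable $S$, it is run on a lift of $u$ to the orientable double cover.

The dual of $Q$ consists of two $d$-gons, with four angles around each of its vertices. We make both regular right-angled hyperbolic polygons. Then $S$ is a hyperbolic surface, and its universal cover $\mathbb H^2$ is tiled by copies of this polygon. We call them *tiles*, and their vertices *corners*. The sides of the tiles line up into complete geodesics, the *walls*. A tile is determined by the side of each wall on which it lies. We use four facts.

- **(W1)** Walls that meet are perpendicular. No hyperbolic triangle or quadrilateral has only right angles. So no three walls cross pairwise, and no two walls are both crossed by two other walls.
- **(W2)** The tiles along one side of a wall form a *row*, and are separated from each other by disjoint perpendicular walls. Hence, if the walls of two sides of a tile cross, they cross at a corner of that tile.
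- **(W3)** The half-turn about a corner preserves the tiling, being a product of two reflections in walls.
- **(W4)** Walls are lifts of closed geodesics, and distinct lifts of closed geodesics have no common endpoint at infinity.

A walk in $Q$ lifts to a *gallery*, which is a sequence of tiles in which consecutive tiles share a side. For each walk, we orient $\mathbb H^2$ so that the marked border is on the left. A turn then counts sides clockwise from the side of entry.

A gallery without spurs and brackets crosses no wall twice. Otherwise, take a shortest part crossing some wall $W$ twice. Its inner part joins two tiles of a row along $W$ and crosses no wall twice. By (W2) it follows that row, so we have found a spur or a bracket.

Fix an input walk $w$, and apply Lemma 9 to the two-sided walk $w^2$. If the result is empty, then $w$ is contractible, since $\pi_1(S)$ is torsion-free. Otherwise, the result has even length $\mu\le2|w|$ and lifts to a gallery $(P_t)_{t\in\mathbb Z}$ with $P_{t+\mu}=\tau P_t$. Here $\tau$ is a translation whose axis $L$ is a lift of the geodesic homotopic to $w$. We direct $L$ from its endpoint $L^-$ to its endpoint $L^+$.

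The gallery stays at bounded distance from $L$. By (W4), it crosses a wall other than $L$ exactly when $L$ does. If $L$ is a wall, the gallery does not cross it, since by periodicity it would do so twice. In that case the gallery is a row along $L$. Conversely, a wall preserved by $\tau$ is its axis. Thus *$L$ is a wall if and only if all turns are $2$ or all turns are $-2$.* We assume until Section 5.4 that $L$ is not a wall.

### 5.2 Translating Endpoints to Inf-Suffixes

The following coding is of the type introduced by Bowen and Series [5]. We only consider points at infinity that are not endpoints of walls.

A side of a tile $P$ is an *exit* for such a point $\xi$ if its wall separates $P$ from $\xi$. The points for which a given side is an exit form an arc. By (W2), the arcs of adjacent sides overlap, and those of non-adjacent sides are disjoint. Together they cover the circle in clockwise order. So $\xi$ has one exit or two adjacent exits. The first in clockwise order is the *left exit*, and the last is the *right exit*.

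Suppose that the side $s$ of $P$ is not an exit for $\xi$. Enter $P$ through $s$, and from then on always take the left exit. Let $I(P,s,\xi)$ be the resulting string of turns.

**Lemma 10.** *On the arc of points for which $s$ is not an exit, $I(P,s,\xi)$ strictly increases in clockwise order.*

*Proof.* Let $J_0,\dots,J_{d-1}$ be the arcs of the sides of $P$, clockwise from $s$. The first turn is $i$ on $J_i\setminus(J_{i-1}\cup J_0)$. For $i=1,\dots,d-1$, these are consecutive intervals in clockwise order. If two points have the same first turn $i$, we continue in the next tile. Its arc is $J_i$, which orders the two points in the same way. By induction, the first differing turn gives the correct order.

If no turn differs, infinitely many walls separate $P$ from both points. Their distances from $P$ tend to infinity, so the arcs behind them shrink, and the points coincide. ∎

**Lemma 11.** *Consider a $\tau$-periodic gallery from $L^-$ to $L^+$ that crosses no wall twice. If it has no turn $1$, it always takes the left exit for $L^+$. If it has no turn $-1$, it always takes the right exit. The same holds for galleries from $L^+$ to $L^-$ and exits for $L^-$.*

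*Proof.* Every step uses an exit. Suppose that there is no turn $1$, and that some step uses the right one of two exits. In the next tile, the wall of the unused exit supports the side of turn $1$, which is therefore an exit. The gallery must use an exit adjacent to that side. So it makes turn $2$, and again uses the right one of two exits. By induction and periodicity all turns are $2$, contradicting that $L$ is not a wall. The other claims are symmetric. ∎

### 5.3 The Tiles Near a Geodesic

Let $H$ be the set of tiles that lie on the same side as $L$ of every wall disjoint from $L$. It contains all $P_t$ and all tiles meeting $L$. For $P\in H$, let $D(P)$ be the set of walls that cross $L$ and separate $P$ from $L^-$. This set determines $P$. The *level* of $P$ is

$$|D(P)\setminus D(P_0)|-|D(P_0)\setminus D(P)|.$$

Thus $P_t$ has level $t$, and $\tau$ raises levels by $\mu$. The exits of $P\in H$ for $L^+$ are exactly the sides leading to tiles of $H$ on the next level. The next lemma is a form of the thinness of combinatorial geodesics used in [9, 12, 17].

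**Lemma 12.** *Each level $t$ has at most two tiles. If it has two, they are opposite at a corner $q_t$, and both walls through $q_t$ cross $L$.*

*Proof.* Let $P\neq P'$ have the same level. The sets $D(P)\setminus D(P')$ and $D(P')\setminus D(P)$ have equal size. Each wall of the first crosses each wall of the second, because $P$, $P'$, $L^-$ and $L^+$ realize all four combinations of sides. By (W1), both sets are singletons.

So exactly two walls separate $P$ from $P'$, and a gallery of two steps joins them. Its middle tile has sides on both walls. By (W2), their crossing is a corner of this tile, and hence of $P$ and $P'$.

Three sets that differ pairwise by one exchange have the form $K\cup\{W_i\}$ or the form $K\setminus\{W_i\}$, for $i=1,2,3$. The walls $W_i$ would cross pairwise, contradicting (W1). ∎

We call such a level *double*. We name the quadrants at $q_t$, and their tiles at $q_t$, clockwise as *south*, *west*, *north* and *east*, with $L^-$ in the south and $L^+$ in the north. Level $t$ consists of the west tile $\lambda_t$ and the east tile $\rho_t$. On all other levels, let $\lambda_t=\rho_t=P_t$.

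**Lemma 13.** *The sequence $(\lambda_t)$ is a gallery taking left exits for $L^+$, and the reverse of $(\rho_t)$ is a gallery taking left exits for $L^-$. Modulo $\tau$, we can compute both, and all adjacencies in $H$, in $O(\mu)$ time.*

*Proof.* Consider a periodic gallery in $H$ that visits the levels in order. A turn $1$ at level $t$ means that it passes through the south, east and north tiles at $q_t$. A *flip* replaces the east tile by the west tile on all levels $t+\mu\mathbb Z$. It changes two edges and at most three turns of the closed walk. Each level flips at most once. So, starting from $(P_t)$ and keeping a list of the turns $1$, we remove all of them in $O(\mu)$ time.

The result is $(\lambda_t)$. Indeed, suppose that it visits an east tile. The left exit of this tile for $L^+$ leads north, and its right exit for $L^-$ leads south. The gallery has no turn $1$, and its reverse has no turn $-1$. By Lemma 11, it therefore comes from the south tile and goes to the north tile. This is a turn $1$, a contradiction.

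Symmetrically, flipping the turns $-1$ transforms $(\lambda_t)$ into $(\rho_t)$. The claims on exits follow from Lemma 11.

In this second pass, each double level flips exactly once, and we record the four adjacencies at its corner. Together with the steps of $(\lambda_t)$, these are all adjacencies in $H$. For consider a tile of level $t$. If it has two exits for $L^+$, it is the south tile at $q_{t+1}$. If it has one, this exit leads to the north tile at $q_t$ when the level is double, and is a step of $(\lambda_t)$ otherwise. ∎

The geodesic may pass extremely close to $q_t$. A half-turn lets us find its side without any arithmetic on coordinates.

**Lemma 14.** *After $O(n+\ell)$ preprocessing time for all walks together, we can decide in constant time whether $L$ passes west of $q_t$, through $q_t$, or east of $q_t$.*

*Proof.* Let $\theta$ be the half-turn about $q_t$. The geodesic from $L^-$ through $q_t$ ends at $\theta L^-$, which lies in the north quadrant, as does $L^+$. So $L$ passes west of, through, or east of $q_t$ according as $L^+$ precedes, equals, or follows $\theta L^-$ clockwise on the north arc.

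Let $s$ be the side between the west and south tiles. It is not an exit of $\lambda_t$ for points of the north arc. By Lemma 10, it suffices to compare $I(\lambda_t,s,L^+)$ with $I(\lambda_t,s,\theta L^-)$. The half-turn preserves the orientation and, by (W3), the tiling. It also swaps $\lambda_t$ and $\rho_t$. Hence

$$I(\lambda_t,s,\theta L^-)=I(\rho_t,\theta s,L^-).$$

By Lemma 13, $I(\lambda_t,s,L^+)$ is one known turn followed by the turns at $\lambda_{t+1},\lambda_{t+2},\dots$ Likewise, $I(\rho_t,\theta s,L^-)$ is one known turn followed by the turns of the reversed gallery at $\rho_{t-1},\rho_{t-2},\dots$ Both tails are inf-suffixes of cyclic strings of length $\mu$. We rank them for all walks with one call of Lemma 2. ∎

### 5.4 Correctness and Time Complexity

Let $R$ be the ribbon graph of $Q$. We identify it with $S$ minus tiny discs around the corners.

**Proposition 15.** *In $O(n+\ell)$ time, we can compute closed walks $\hat C$ in $Q$ that have total length $O(\ell)$, are homotopic to $C$ in $S$, and satisfy $i_R(\hat C)=i_S(C)$. The equality also holds for all subsystems.*

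*Proof.* Contractible walks become empty. Let $\Gamma$ consist of the distinct primitive closed geodesics underlying the others. It is taut in $S$ by (W4).

We first move $\Gamma$ off the corners. At each corner $q$ of $S$, mark one of the four rays formed by the sides, and one of the two quadrants next to that ray. Take a disc around $q$ so small that $\Gamma$ meets it only in diameters. Choose a point $q'$ of this disc inside the marked quadrant, so close to the marked ray that no diameter lies strictly between them.

Let $\varphi$ be a homeomorphism supported in these discs that maps each $q'$ to $q$. It is isotopic to the identity, and $\varphi(\Gamma)$ is taut and avoids the corners. Up to homotopy avoiding the corners, $\varphi$ replaces each diameter by the half-circle on the side opposite to $q'$.

For an input walk $w$, let $\hat w$ list the sides crossed by the corresponding power of a diverted geodesic. By Lemma 3, a system with $i_S(C)$ crossings lies arbitrarily close to $\varphi(\Gamma)$. It lies in $R$ and is homotopic there to $\hat C$. Hence $i_R(\hat C)\le i_S(C)$, and the converse follows from $R\subset S$. The argument applies equally to subsystems.

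We compute the gallery of the diverted axis from the marks alone.

- *$L$ is not a wall.* The diverted axis crosses each wall crossing $L$ once, and no other wall. So its gallery lies in $H$ and visits the levels in order. On a double level, Lemma 14 tells whether it visits $\lambda_t$ or $\rho_t$. If $L$ passes through $q_t$, it visits the one that has no side on the marked ray. Lemma 13 provides the connecting edges.
- *$L$ is a wall.* We know a row along $L$, and thus the corners on $L$. At each of them, the diverted axis crosses the perpendicular wall on the side of $L$ opposite to the marked quadrant. Between two consecutive corners, it crosses $L$ exactly when these sides differ.

In both cases, a period under $\tau$ has at most $2\mu$ steps and takes $O(\mu)$ time to compute. It spells $\hat w^2$ up to rotation, and we keep one half. ∎

### 5.5 Surfaces with Boundary

Now let $S$ have boundary and $\chi(S)<0$. We glue a one-holed torus, called a *cap*, to each boundary component, adding two loops to the graph for each cap. This gives a closed surface $\hat S$ of size $O(n)$. There are at most $g$ caps, so its system of quads has degree $d\le4g$.

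The surface $\hat S$ has an auxiliary hyperbolic metric in which $\partial S$ is geodesic. Each non-contractible curve in $S$ or in a cap is homotopic within that piece to the unique geodesic of its class. This has three consequences:

1. Curves of $S$ that are homotopic in $\hat S$ are homotopic in $S$.
2. A non-contractible curve can be deformed from one piece into another only if it is homotopic to a power of a boundary curve.
3. We have $i_S(C)=i_{\hat S}(C)$, by Lemma 3 applied to these geodesics, with powers of boundary curves placed on the side of $S$.

To obtain a drawing, we add to $C$ the boundary walks and one new loop of each cap. Their total length is $O(n)$. We apply Proposition 15 and draw the reduced system as in Section 4.2. All subsystems of this drawing are taut in $R$, and hence in minimal position in $\hat S$. So the boundary curves are drawn without any crossing.

Homotopic families of disjoint simple two-sided curves, non-contractible and pairwise non-homotopic, are ambient isotopic [11]. The drawn boundary curves thus delimit an isotopic copy of $S$. By the second consequence, every other curve is drawn in its own piece. The caps are therefore the regions containing the added loops, and a graph search finds them in $O(n+\ell)$ time.

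We finish with the construction of Lemma 3, placing powers of boundary curves next to these curves on the side of $S$. By the first and third consequences, the result is a minimal position of $C$ in this copy of $S$.

**Proof of Theorem 1.** Part 1 follows from Propositions 15 and 6, together with the reduction above. For part 2, we check with a stack that the chords in each disc are properly nested. Part 3 follows from Propositions 15 and 8, since $d\le4g$.

For the last claim, let $\pi$ be a permutation of length $k\ge2$. Take one disc with $k$ untwisted loops, whose ends appear in the order $1,\dots,k,\pi(k),\dots,\pi(1)$. This surface has $\chi=1-k<0$. Let $C$ consist of the loops. No two of their lifts share a band, so $C$ is taut. Two loops cross exactly when $\pi$ lists them in decreasing order. By Lemma 3, $i_S(C)=\operatorname{inv}(\pi)$. ∎

### 5.6 Space Complexity

We store a constant number of integers for each edge, each view, and each level modulo $\tau$. All of them are $O((n+\ell)^2)$, so the algorithms use $O(n+\ell)$ words. A drawing may have $\Theta(\ell^2)$ crossings, but they are represented implicitly by the orders of the strands.

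## 6 Conclusion

We showed that Poincaré's problem, and more generally the construction of a minimal position, can be solved in linear time on all compact surfaces of negative Euler characteristic. Circular suffix sorting is used twice. It first tells on which side of each face a geodesic passes. It then yields keys that order the strands so that no two lifts cross twice. The intersection number is read from the inversions of the resulting eBWT.

### Open Problems

By Proposition 8 and the last claim of Theorem 1, the intersection number can be computed in $O(n+\ell)$ time for unbounded genus if and only if inversions can be counted in linear time. Our reduction uses many curves. Is a single curve equally hard?

Section 4 relies on each view having exactly one successor. This fails for drawings of graphs. It would be interesting to know whether suffix sorting also leads to a linear-time test for whether a drawn graph is homotopic to an embedding.

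## References

[1] A. V. Aho, J. E. Hopcroft, and J. D. Ullman. *The Design and Analysis of Computer Algorithms*. Addison-Wesley, 1974.

[2] H. Bannai, J. Kärkkäinen, D. Köppl, and M. Piątkowski. Constructing the bijective and the extended Burrows–Wheeler transform in linear time. In *Proc. CPM*, 2021.

[3] J. S. Birman and C. Series. An algorithm for simple curves on surfaces. *J. London Math. Soc.*, 29:331–342, 1984.

[4] K. S. Booth. Lexicographically least circular substrings. *Inf. Process. Lett.*, 10:240–242, 1980.

[5] R. Bowen and C. Series. Markov maps associated with Fuchsian groups. *Publ. Math. IHÉS*, 50:153–170, 1979.

[6] T. M. Chan and M. Pătraşcu. Counting inversions, offline orthogonal range counting, and related problems. In *Proc. SODA*, pages 161–173, 2010.

[7] M. Cohen and M. Lustig. Paths of geodesics and geometric intersection numbers I. In *Combinatorial Group Theory and Topology*, Ann. of Math. Stud. 111, 1987.

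[8] M. de Graaf and A. Schrijver. Making curves minimally crossing by Reidemeister moves. *J. Combin. Theory Ser. B*, 70:134–156, 1997.

[9] V. Despré and F. Lazarus. Computing the geometric intersection number of curves. *J. ACM*, 66(6), 2019.

[10] L. Dubois. Making multicurves cross minimally on surfaces. In *Proc. ESA*, volume 308 of *LIPIcs*, article 50, 2024.

[11] D. B. A. Epstein. Curves on 2-manifolds and isotopies. *Acta Math.*, 115:83–107, 1966.

[12] J. Erickson and K. Whittlesey. Transforming curves on surfaces redux. In *Proc. SODA*, pages 1646–1655, 2013.

[13] B. Farb and D. Margalit. *A Primer on Mapping Class Groups*. Princeton University Press, 2012.

[14] R. Fulek and C. D. Tóth. Crossing minimization in perturbed drawings. *J. Comb. Optim.*, 40, 2020.

[15] D. J. Grabiner and J. C. Lagarias. Cutting sequences for geodesic flow on the modular surface and continued fractions. *Monatsh. Math.*, 133, 2001. (Recovers cutting sequences from expansions of endpoints on the modular surface, a precursor of the idea in Lemma 14.)

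[16] M. Lackenby. Some fast algorithms for curves in surfaces. *Discrete Comput. Geom.*, 2026.

[17] F. Lazarus and J. Rivaud. On the homotopy test on surfaces. In *Proc. FOCS*, 2012.

[18] M. Lustig. Paths of geodesics and geometric intersection numbers II. In *Combinatorial Group Theory and Topology*, Ann. of Math. Stud. 111, 1987.

[19] G. Nong, S. Zhang, and W. H. Chan. Two efficient algorithms for linear time suffix array construction. *IEEE Trans. Computers*, 60(10):1471–1484, 2011.

[20] H. Poincaré. Cinquième complément à l'analysis situs. *Rend. Circ. Mat. Palermo*, 18:45–110, 1904.

[21] B. L. Reinhart. Algorithms for Jordan curves on compact surfaces. *Ann. of Math.*, 75:209–222, 1962.
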